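\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\n{\vskip 0.2cm\noindent}
\def\QED{\par\rightline{QED}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cO{{\cal O}}
\def\cA{{\cal A}}
\def\cL{{\cal L}}
\def\cG{{\cal G}}
\def\ep{\varepsilon}
\title{Algebraization of holomorphic webs of codimension one\\ below the Castelnuovo bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conormals of a $d$-web of codimension one at a generic point determine an upper bound for its rank, the virtual rank. It is $\pi'(n,d)$ for ordinary webs, and the Castelnuovo number $\pi(n,d)$ when the conormals lie on a rational normal curve. In the latter case, for $n\geq 3$ and $d\geq 2n$, the webs reaching the bound are algebraizable (Bol, Tr\'epreau).

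\medskip
We prove an algebraization theorem for conormals lying on a curve of any degree and genus, singular or not. It follows that, for $n\geq 3$, an irreducible web without three collinear conormals, whose rank equals its virtual rank and is at least $c\,n\,d^{21/11}$, is the {\bf incidence web} of an algebraic curve and a family of curves on a projective surface.

\medskip
When $n=3$ and the conormals lie on a smooth curve of degree other than 3 or 4, the web is algebraizable in the classical sense. Both exceptions occur. In every dimension $n\geq 3$, abelian surfaces give non-linearizable webs in strong general position which reach their virtual rank, asymptotically half of $\pi(n,d)$.
\end{abstract}

\section{Introduction}

Let $W$ be a non-singular holomorphic $d$-web of codimension one on a connected manifold $M$ of dimension $n\geq 3$. Locally, it consists of $d$ foliations ${\cal F}_i$, defined by submersions $u_i$. The {\bf conormals} $\xi_i(x)=[du_i(x)]$ are assumed to be distinct and to span $\PP(T_x^*M)$. They form a $d$-sheeted covering $W_0$ of $M$, and the web is {\bf irreducible} if $W_0$ is connected. It is in {\bf strong general position} if any $n$ conormals are independent.

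An abelian relation is a family $(f_i)$ of holomorphic functions of one variable, taken modulo constants, such that $\sum_i f_i(u_i)$ is constant. The rank of $W$ is the dimension of the space of germs of abelian relations at a generic point. Let $r_h$ be the number of conditions that the conormals at such a point impose on forms of degree $h$. Then
$$\hbox{rank}(W)\leq \rho(W):=\sum_{h\geq 1}(d-r_h).$$
Following Pirio ([Pi]), we call $\rho(W)$ the {\bf virtual rank}, and say that $W$ is {\bf AMP} (its rank is ``as maximal as possible'') when equality holds.

The bounds of Chern and of Cavalier--Lehmann are the two extreme cases of this inequality. In strong general position, $\rho(W)$ is at most the Castelnuovo number $\pi(n,d)\sim d^2/(2n-2)$. For the ordinary webs of [CL], all the $r_h$ are as large as possible, and $\rho(W)$ is the number $\pi'(n,d)$, of order $d^{n/(n-1)}$. The web dual to a projective curve is AMP exactly when the curve is arithmetically Cohen--Macaulay ([Pi]; see [GHL] for ordinary curves). So there are many AMP webs between the two extremes.

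The algebraization problem asks whether all webs with so many abelian relations come from algebraic geometry. Bol ([BB]) for $n=3$, and Tr\'epreau ([T]) in general, after the work of Chern and Griffiths ([CG]), proved that a web in strong general position of rank $\pi(n,d)$, with $d\geq 2n$, is {\bf algebraizable}: it is locally equivalent to the web dual to a curve of $\PP_n$. Tr\'epreau only needs a condition on the 1-jets of the abelian relations, but this condition still puts the conormals on a rational normal curve. We know of no algebraization theorem for conormals on curves of higher degree. Our purpose is to prove one. The class of models has to be enlarged, as it had to be in higher codimension ([PT]).

\begin{definition}
Let $Z$ be a smooth projective surface, possibly disconnected, $\Gamma\subset Z$ a reduced algebraic curve, and $(C_x)_{x\in U}$ a holomorphic family of smooth curves of $Z$, each meeting $\Gamma$ transversally at $d$ points $\gamma_i(x)$. If the maps $\gamma_i:U\to\Gamma$ define a $d$-web, it is called an {\bf incidence web}.
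\end{definition}

The leaves are thus the sets of curves passing through a given point of $\Gamma$. When $U$ is open in a linear system, we recover the web dual to a projective curve. A rational 2-form on $Z$ whose only poles near $C_x$ are simple poles along $\Gamma$ gives an abelian relation. Indeed, contract it with the normal field of $C_x$ defined by a vector of $T_xU$, and apply the residue theorem on $C_x$. We call these relations {\bf residual}.

\begin{theorem}\label{global}
There is an absolute constant $c$ with the following property. Let $W$ be an irreducible AMP $d$-web in dimension $n\geq 3$, no three conormals of which are collinear. If
$$\hbox{\rm rank}(W)\geq c\,n\,d^{\,2-1/11},$$
then $W$ is an incidence web near every point of a dense open set, and the residual relations have codimension at most $d^{\,1+1/11}$ among all abelian relations.
\end{theorem}

This follows from a local statement. Call a point of a reduced projective curve {\bf good} if it is a simple point and not a flex. The last condition means that a local parametrization $\xi$, in homogeneous coordinates, has $\xi,\xi',\xi''$ independent.

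\begin{definition}
The web is {\bf carried by a curve of degree $a$} if, for generic $x$, its conormals are good points of a reduced curve $Y_x\subset\PP(T_x^*M)$ of degree $a$ containing no line, and each irreducible component of degree $e$ contains $de/a$ of them.
\end{definition}

\begin{theorem}\label{local}
There is an absolute constant $c_0$ with the following property. Let $W$ be an AMP $d$-web carried by a curve of degree $a$, with $d\geq c_0a^{11}$. Then $W$ is an incidence web near every point of a dense open set. The curve $C_x$ is the normalization of $Y_x$, one has $C_x^2=a$, and the residual relations have codimension at most $2ad$.
\end{theorem}

\begin{theorem}\label{smooth}
Assume moreover that $Y_x$ is smooth, irreducible and projectively normal.

$(i)$ The family $(C_x)$ is complete. After contracting the curves of $Z$ disjoint from $C_x$, every abelian relation comes from a section of the dualizing sheaf of $\Gamma$.

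$(ii)$ If $n=3$ and $a\neq 3,4$, the web is algebraizable.
\end{theorem}

Incidence webs cannot be replaced by algebraizable webs in these statements:

\begin{theorem}\label{examples}
For $n\geq 3$ and $\nu\geq 4$, there is a non-linearizable AMP web in strong general position in dimension $n$, with
$$d=2\nu(n-1)\quad\hbox{and rank}\quad \frac{d^2}{4(n-1)}-1 .$$
Its conormals lie on a canonical curve of genus $n$. For $n=3$, there is also such a web with $d=3\nu$ and rank $d(d-3)/6$, whose conormals lie on a smooth cubic.
\end{theorem}

We do not treat webs which are not AMP, nor ranks as small as $\pi'(n,d)$. The exponent 11 is probably not optimal. When $Y_x$ is singular, we do not prove that the family $(C_x)$ is complete.

Bol and Tr\'epreau construct a surface swept out by rational normal curves in the dual of the space of abelian relations. We proceed differently. Sections 3 and 4 enlarge the leaves of the web to a two-parameter family of hypersurfaces. Its parameter space is a germ of surface along a compact curve. This is in the spirit of the path geometry of [CG] and of Hitchin's twistor surfaces ([Hi]). Such a germ is in general not algebraic, and may have no non-constant meromorphic function ([FL], [Lv]). The web provides meromorphic functions only up to a finite order. The main step, in section 5, extends them to all orders by differentiating with respect to the curve. The first three theorems are proved in section 6, and the examples are given in section 7.

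\section{Notations and backgrounds}

All constants implied by $O(\ )$ are absolute. In local arguments, $M$ is a ball with coordinates $x_1,\dots,x_n$, which we replace freely by a smaller ball around a generic point. A vector $v\in T_xM$ is regarded as a linear form on $T^*_xM$, and $\partial_v$ is the corresponding constant vector field. We write $I_h$ for the bundle of forms of degree $h$ vanishing at all the conormals.

\subsection{Curves and surfaces}

\begin{lemma}\label{curves}
Let $Y\subset\PP_{n-1}$ be a reduced curve of degree $a$.

$(i)$ The forms of degree $a$ vanishing on $Y$ cut out $Y$ as a set. At a simple point, their differentials cut out the tangent line.

$(ii)$ The number of conditions imposed by $Y$ on forms of degree $h$ is at least $ah-a^2/2$, and at least $h\min(a,h)/2$.

$(iii)$ If $Y$ contains no line, at most $3a^2$ of its points are not good.

$(iv)$ Take $d$ simple points of $Y$, with $de/a$ of them on each component of degree $e$, and set $k=\lfloor d/a\rfloor+a$. They impose independent conditions in degree $k-1$, and their ideal sheaf is generated by forms of degree $k$.
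\end{lemma}
Proof : A general projection maps $Y$ birationally onto a plane curve of degree $a$. The cones over these plane curves give $(i)$, their Hilbert function gives $(ii)$, and their intersection with the Hessian gives $(iii)$.

For $(iv)$, let $X'$ be the projection of a component of degree $e$, and $D\subset X'$ the image of its $de/a$ points. If $D$ fails to impose independent conditions in degree $h$, duality on $X'$ gives a non-zero, hence injective, map ${\cal I}_D(h)\to\cO_{X'}(e-3)$. Comparing Euler characteristics, we get $h\leq d/a+e-3$. So each point of this component is separated from the others by a form of degree $\lfloor d/a\rfloor+e-1$. Multiply it by a form of degree $a-e$ which vanishes on the other components and not at this point. This proves independence in degree $k-1$. The ideal sheaf is therefore $k$-regular.
\QED

Let $C$ be a smooth connected curve with $C^2>0$ on a connected smooth projective surface $Z$, with canonical divisor $K$. We use the following standard facts (see [L]).

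\n (S1) The map $H^1(Z,\cO)\to H^1(C,\cO)$ is injective, since $H^1(Z,\cO(-C))=0$.

\n (S2) A multiple of $C$ defines a birational morphism onto a normal surface. It contracts exactly the curves disjoint from $C$, and $C$ becomes ample.

\n (S3) If no $(-1)$-curve is disjoint from $C$, then $K+3C$ is nef (cone theorem).

\n (S4) For nef divisors $A$ and $B$, one has $(A\cdot B)\,C^2\leq 2(A\cdot C)(B\cdot C)$ (Hodge index theorem).

\subsection{The differential operators of an AMP web}

The study of the rank through linear differential systems goes back to H\'enaut ([He]); see also [CL]. The next lemma is the only use of the AMP condition in the construction of the surface. All our operators have holomorphic coefficients and no term of order zero.

\begin{lemma}\label{op}
Let $W$ be AMP. Near a generic point, every section $Q$ of $I_h$ is the principal symbol of an operator $P_Q$ of order $h$ such that $P_Q\bigl(f(u_i)\bigr)=0$ for all $i$ and all functions $f$.
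\end{lemma}
Proof : For $P$ of order at most $h$, write
$$P\bigl(f(u_i)\bigr)=\sum_{j=1}^h b_{ij}(P)f^{(j)}(u_i).$$
Here $b_{ih}(P)$ is the value at $du_i$ of the symbol of order $h$. Hence the image $B_h\subset\CC^{dh}$ of the map $P\mapsto (b_{ij}(P)(x))$ has dimension at least $r_1+\dots+r_h$. It annihilates the $h$-jets $\bigl(f_i^{(j)}(u_i(x))\bigr)$ of the abelian relations.

Filter the abelian relations by the order of vanishing of the $f_i$ at $x$. The piece of order $j$ embeds in the space of linear relations between the $(du_i)^j$, of dimension $d-r_j$. Since $W$ is AMP, all these embeddings are onto. The $h$-jets therefore fill a space of dimension $dh-\sum_{j\leq h}r_j$, and $B_h$ is its whole annihilator.

Let $P$ have symbol $Q\in I_h$. Then all $b_{ih}(P)$ vanish, so $(b_{ij}(P))$ annihilates the $(h-1)$-jets and belongs to $B_{h-1}$. It remains to subtract a suitable operator of order at most $h-1$. It can be chosen holomorphic, because the ranks are constant.
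\QED

\section{Definition of the foliation $\cG$}

In sections 3 and 4, $W$ satisfies the assumptions of theorem \ref{local}, with $c_0$ large. Since $Y_x$ spans $\PP(T^*_xM)$, we have $n\leq 2a$. B\'ezout's theorem gives the following principle.

\n (B) {\it A form of degree less than $d/a$ which vanishes at the conormals lying on a component of $Y_x$ vanishes on this component.}

\medskip
In particular, $I_a$ is the space of all forms of degree $a$ vanishing on $Y_x$, and the $Y_x$ form an analytic family. After shrinking $M$, we can follow one component $X_x$, of degree $e\geq 2$. Set ${\cal X}=\bigcup_xX_x\subset\PP(T^*M)$, a variety of dimension $n+1$. Until the end of section 4, the index $i$ runs over the $de/a$ conormals lying on $X_x$.

\begin{proposition}\label{fol}
The set of good points of ${\cal X}$ carries a holomorphic foliation $\cG$ of codimension two, whose leaves are locally the conormal lifts of hypersurfaces of $M$, and such that:

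$(i)$ the lifts of the leaves of ${\cal F}_i$ are leaves of $\cG$;

$(ii)$ outside a proper analytic subset of ${\cal X}$, if $\ep$ is a reduced local equation of one of these hypersurfaces, then $P_Q(\log\ep)$ is holomorphic for every $Q$ in a fixed basis of $I_a$.
\end{proposition}
Proof : Let $Q^-$ be the symbol of the part of order $a-1$ of $P_Q$. Take $u=u_i$. Differentiate the identity $Q(x,du)=0$, and write that the coefficient of $f^{(a-1)}$ in $P_Q(f(u))$ vanishes. We find that the Hessian $H$ of $u$ satisfies, at $\xi=du$ and for all $Q$, the linear system
$$(\Sigma)\qquad \sum_\lambda Q_{\xi_\lambda}H_{\lambda\mu}=-Q_{x_\mu},\qquad
\sum_{\lambda,\mu}Q_{\xi_\lambda\xi_\mu}H_{\lambda\mu}=-2Q^- .$$

Consider $(\Sigma)$ at any good point $\xi$, the unknown being a symmetric matrix $H$. By lemma \ref{curves}$(i)$, the first homogeneous equations mean that
$$H=\theta_0\,\xi^2+\theta_1\,\xi\xi'+\theta_2\,\xi'^2 .$$
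Euler's identity gives $Q_{\xi\xi}(\xi,\xi)=Q_{\xi\xi}(\xi,\xi')=0$. On the other hand, $Q_{\xi\xi}(\xi',\xi')=-Q_\xi(\xi'')$ is non-zero for some $Q$. So the solutions of the homogeneous system are those with $\theta_2=0$, and the rank of $(\Sigma)$ is constant.

The compatibility conditions are minors of degree $O(a^3)$ in $\xi$, and they vanish at the conormals. By (B), the system is solvable at every good point. The $(n-1)$-plane
$$\bigl\{\,(v,\ H(v,\cdot)\bmod\xi)\ :\ v\in\ker\xi\,\bigr\}$$
is tangent to ${\cal X}$ by the first equations, and does not depend on the solution $H$. This defines a holomorphic plane field $\cG$, to which the lifts of the leaves of ${\cal F}_i$ are tangent.

Choose the coordinates so that the conormals lie in the chart $\xi=dx_n-\sum_{\alpha<n}y_\alpha dx_\alpha$. Then $\cG$ is spanned by the fields
$$V_\alpha=\frac{\partial}{\partial x_\alpha}+y_\alpha\frac{\partial}{\partial x_n}+\sum_\beta y_{\alpha\beta}\frac{\partial}{\partial y_\beta}.$$
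By Cramer's rule, $y_{\alpha\beta}=A_{\alpha\beta}/\Delta$, where $A_{\alpha\beta}$ and $\Delta$ are polynomials of degree $O(a^3)$ in $y$, and $\Delta\not\equiv 0$ on ${\cal X}$. The brackets $[V_\alpha,V_\beta]$ vanish at the conormals where $\Delta\neq 0$. Thus the coefficients of $\Delta^4[V_\alpha,V_\beta]$ are polynomials of degree $O(a^3)$ vanishing at all the $\xi_i$. By (B), $\cG$ is integrable.

For a hypersurface $x_n=\varphi(x')$, we can write
$$P_Q\bigl(\log(x_n-\varphi)\bigr)=\sum_{j=1}^a\frac{\psi_j(x')}{(x_n-\varphi)^{j}}+\hbox{holomorphic}.$$
Each $\psi_j$ is a polynomial of degree at most $a$ in the derivatives of $\varphi$ of orders $1$ to $a$, whose coefficients are holomorphic functions of $(x',\varphi(x'))$. On a leaf of $\cG$, these derivatives are obtained by applying the $V_\alpha$ to the $y_\beta$. So $\psi_j$ becomes a polynomial of degree $O(a^5)$ in $y$, divided by a power of $\Delta$. It vanishes at the conormals where $\Delta\neq0$, because $P_Q(\log(u_i-w))=0$ for every constant $w$. Applying (B) to the numerator multiplied by $\Delta$, we get $\psi_j=0$ on ${\cal X}$.
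\QED

\section{Construction of the surface $Z$}

Let $F$ be the normalization of ${\cal X}$, and $\varpi:F\to M$ the projection. The $V_\alpha$ being meromorphic, $\cG$ extends to a singular foliation of $F$. The singular sets of $F$ and of $\cG$ have codimension at least two, so they do not dominate $M$. After shrinking $M$, both $F$ and $\cG$ are non-singular, and $\varpi$ is a proper submersion whose fiber $C_x$ is the normalization of $X_x$.

\subsection{Transversality}

\begin{lemma}
For generic $x$, the curve $C_x$ is nowhere tangent to $\cG$.
\end{lemma}
Proof : Otherwise, the tangency locus contains a hypersurface dominating $M$. Near a generic point $q$ of it, choose coordinates $(x,\sigma)$ on $F$ in which it is $\{\sigma=0\}$. We may assume that all points with $\sigma\neq0$ are good and satisfy proposition \ref{fol}$(ii)$.

Let $z$ be a local submersion to $\CC^2$ defining $\cG$, with $z(q)=0$. Then $\partial z/\partial\sigma=\sigma^r\zeta$, with $r\geq1$ and $\zeta(q)\neq0$. Consequently $x\mapsto z(x,0)$ is a submersion.

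Take a basis $(\ell,\ell')$ of linear forms on $\CC^2$ with $\ell(\zeta(q))\neq0$, and set $\tau(x)=\ell(z(x,0))$. The hypersurface $\{\ell(z)=0\}$ has an equation
$$\tau(x)+\sigma^{r+1}\cdot\hbox{unit}=0,$$
so it is a cyclic covering of $M$ of degree $r+1$, branched along $\{\tau=0\}$. The restriction $u$ of $\ell'(z)$ to it is a convergent series in $\tau^{1/(r+1)}$, and its level sets are leaves of $\cG$. The $r+1$ branches of $u$ have distinct conormals, namely the corresponding points of $X_x$. Hence some exponent in this series is not an integer. Let $b\,\tau^\kappa$, with $b\not\equiv0$, be the first such term.

The function $P_Q(\log(u-w))$ is holomorphic for every constant $w$. Looking at its pole of highest order, we see that all the coefficients of $f\mapsto P_Q(f(u))$ vanish. In particular $P_Q(u)=0$. But the coefficient of $\tau^{\kappa-a}$ in $P_Q(u)$ is
$$\kappa(\kappa-1)\cdots(\kappa-a+1)\,b\,Q(d\tau)|_{\tau=0}.$$
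So $Q(d\tau)=0$ at $\varpi(q)$ for all $Q\in I_a$. As $\ell$ varies, $[d\tau]$ describes a line minus one point. By lemma \ref{curves}$(i)$, this line lies in $Y_{\varpi(q)}$, a contradiction.
\QED

Fix such a fiber $C$. Exponentiating a $C^\infty$ complement of $TC\oplus T\cG$ along $C$, we obtain a real four-dimensional submanifold $Z\supset C$ of $F$, transverse to $\cG$. As a transversal of a holomorphic foliation, $Z$ is a complex surface. Projection along small discs of the leaves is a holomorphic submersion $z$ from a neighborhood of $C$ in $F$ to $Z$. After shrinking $M$, it is defined on all of $F$ and embeds each $C_x$ in $Z$.

Thus $F$ is a smooth hypersurface of $M\times Z$. We denote a local equation by $\ep(x,z)$. The normal bundle $N$ of $C_x$ in $Z$ is $\varpi^*TM/\ker\xi$, that is, the pull-back of $\cO_{X_x}(1)$. In this identification, the section $\partial_v\ep$ of $N$ is the linear form $v$. In particular $C_x^2=e$.

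The hypersurface $\xi_i(M)$ of $F$ is invariant by $\cG$ and transverse to the fibers. It is therefore the inverse image of a smooth arc $\Gamma_i\subset Z$, transverse to the $C_x$, and ${\cal F}_i$ is defined by $x\mapsto\Gamma_i\cap C_x$. Shrinking $Z$ and $M$, we may assume that $\Gamma=\sum_i\Gamma_i$ is a divisor of $Z$. So far, neither $Z$ nor $\Gamma$ is known to be algebraic.

\subsection{Sections of finite order}

Set $k=\lfloor d/a\rfloor+a$ and $\cL_x=\cO(kC_x-\Gamma)$. The degree of $\cL_x$ on $C_x$ is $m=ke-de/a$, so that
$$1\leq m\leq a^2 .$$
We write $pC_x$ for the non-reduced curve $\{\ep^p=0\}$.

\begin{lemma}\label{approx}
For generic $x$, the bundle $\cL_x$ has two sections on $kC_x$ without common zero.
\end{lemma}
Proof : Let $Q\in I_k$, and apply $P_Q$ to $\log\ep(x,z)$ in the variables $x$. The polar part of the result does not depend on the choice of $\ep$. It is a section of $\cO(kC_x)/\cO$, whose leading term is a non-zero constant multiple of $Q|_{C_x}\in H^0(N^k)$.

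On $\Gamma_i$, with the coordinate $w$ given by $u_i$, we have $\ep=\hbox{unit}\cdot(w-u_i(x))$. By lemma \ref{op}, the polar part restricts to zero on $\Gamma_i$. As $\Gamma$ is transverse to $C_x$, it is a section of
$$\cO(kC_x-\Gamma)/\cO(-\Gamma)=\cL_x|_{kC_x}.$$
By lemma \ref{curves}$(iv)$, the sections so obtained have no common zero. Take two general ones.
\QED

\section{Extension of sections}

The degree $m$ is bounded in terms of $a$, while the order $k$ grows with $d$. We now show that this forces the sections to exist on $Z$ itself. The web plays no role in this section.

\begin{proposition}\label{ext}
There is an absolute constant $c_1$ with the following property. Let $(C_x)_{x\in M}$ be a holomorphic family of smooth compact connected curves in a complex surface $Z$, with $C_x^2=e\leq a$. Assume that the sections $v\in T_xM$ of the normal bundle $N$ have no common zero and map $C_x$ birationally onto its image. Let $\Gamma$ be an effective divisor of $Z$, transverse to the $C_x$, and let $k\geq c_1a^{10}$. Assume that $\cL_x=\cO(kC_x-\Gamma)$ has degree $m$ on $C_x$, with $1\leq m\leq a^2$, and has two sections on $kC_x$ without common zero, for all $x$.

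Then, for very general $x$, and with $C=C_x$, $\cL=\cL_x$:

$(i)$ $\cL$ has two holomorphic sections $s,t$ near $C$ without common zero;

$(ii)$ for every $v$, $\cL(C)$ has holomorphic sections $s_v,t_v$ near $C$, whose restrictions to $C$ are $v\,s$ and $v\,t$.
\end{proposition}

\subsection{Computation of the obstructions}

We only use bundles of the form $\cA=\cO(lC-j\Gamma)$, and call $l$ the {\bf order} of $\cA$. A section $f$ of $\cA$ on $pC$ is given by local meromorphic functions $f_\alpha$, sections of $\cA$, whose differences $f_\alpha-f_\beta$ are sections of $\cA(-pC)$. Denote by $\bar f$ its restriction to $C$, and by
$$o(f)\in H^1(C,\cA\otimes N^{-p})$$
the class of this cocycle. The section extends to $(p+1)C$ if and only if $o(f)=0$. We say that $\cA$ is {\bf $p$-extendable} if this holds for all its sections on $pC$.

By Grauert's direct image theorem, we can fix $x$, outside countably many proper analytic subsets, so that every section of such a bundle on any $pC$ belongs to a family holomorphic in $x$. We can then differentiate the $f_\alpha$ with respect to $x$, the point of $Z$ being fixed. Since $\Gamma$ does not move and $\partial_v\ep=v$ on $C$, the following rules hold for sections on $pC$.

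\n (R1) $o(fg)=\bar f\,o(g)+\bar g\,o(f)$.

\n (R2) If $\cA$ has order $l$, then $\partial_vf$ is a section of $\cA(C)$ on $pC$, and
$$\overline{\partial_vf}=-l\,v\,\bar f,\qquad o(\partial_vf)=(p-l)\,v\,o(f).$$
Indeed, $f_\alpha$ is a multiple of $\ep^{-l}$, and $f_\alpha-f_\beta$ is a multiple of $\ep^{p-l}$.

\n (R3) If $\bar f=0$, then $f$ is a section of $\cA(-C)$ on $(p-1)C$, with the same obstruction.

\medskip
Set
$$\cA_j=\cL^j(mC),\qquad J_0=me+5,\qquad \delta=\deg\cA_{J_0}|_C=m(J_0+e)=O(a^5).$$
From now on $p\geq7\delta$, and all bundles $\cA$ have degree at most $2\delta$ on $C$. Let $p'$ be $p$ or $p-1$, and let $s,t$ be the two given sections.

\n (R4) A class in $H^1(C,\cA\otimes N^{-p'})$ is zero if it is killed by a base point free system of sections of a line bundle ${\cal B}$ of degree at most $2\delta$.

Indeed, with ${\cal E}=\cA\otimes N^{-p'}$, two general sections give an exact sequence
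$$0\to{\cal E}\to({\cal E}\otimes{\cal B})^{\oplus2}\to{\cal E}\otimes{\cal B}^2\to0,$$
whose last term has negative degree.

\n (R5) Assume that $s,t$ are defined on $(p'+1)C$. If $\cA\otimes\cL^j(hC)$ is $p'$-extendable, with $j\geq1$ and $h\geq0$, so is $\cA$.

Indeed, the sections $g=\partial_v^h(s^j)$ and $g=\partial_v^h(t^j)$ are defined on $(p'+1)C$, and have no common zero by (R2). For $f$ on $p'C$, we get $\bar g\,o(f)=o(fg)=0$, and (R4) applies.

\begin{lemma}\label{wr}
Assume that $\cA$ has order $l$ and that $\cA\otimes\cL$ is $(p-1)$-extendable. For all sections $f$ of $\cA$ and $g$ of $\cL$ on $pC$,
$$k\,\bar g\,o(f)=l\,\bar f\,o(g).$$
\end{lemma}
Proof : By (R2), the section $k\,g\,\partial_vf-l\,f\,\partial_vg$ restricts to zero on $C$. By (R3), it is a section of $\cA\otimes\cL$ on $(p-1)C$, so its obstruction vanishes. By (R1) and (R2), this obstruction is
$$p\,v\,\bigl(k\,\bar g\,o(f)-l\,\bar f\,o(g)\bigr).$$
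As $v$ is arbitrary, (R4) gives the result.
\QED

\subsection{The induction}

Let $R_j^p\subset H^0(C,\cA_j)$ be the space of restrictions of the sections of $\cA_j$ on $pC$. For $3\leq J\leq J_0$, consider the property
$$(H_{p,J})\qquad
\begin{cases}
s\hbox{ and }t\hbox{ are defined on }pC,\\
\cA_J\hbox{ is $(p-1)$-extendable},\\
R_J^p=\bar s\,R^p_{J-1}+\bar t\,R^p_{J-1}.
\end{cases}$$

\begin{lemma}\label{start}
There are $p\leq k$ and $J_1<J_2$ such that $(H_{p,J_1})$ and $(H_{p,J_2})$ hold.
\end{lemma}
Proof : The dimension of $H^0(pC,\cA_{J_0})$ is at most
$$\sum_{h\geq0}h^0(C,\cA_{J_0}\otimes N^{-h})\leq(\delta+1)^2,$$
and restriction from $pC$ to $(p-1)C$ is injective for $p\geq7\delta$. So $\cA_{J_0}$ is $(p-1)$-extendable for some $p$ with $7\delta\leq p\leq7\delta+(\delta+1)^2$. If $c_1$ is large, then $p\leq k$. Restrict $s,t$ to $pC$. By (R5), all $\cA_j$ with $j\leq J_0$ are $(p-1)$-extendable.

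The function field of $C$ has degree $m$ over $\CC(\phi)$, where $\phi=\bar s/\bar t$. By birationality, some quotient $v/v'$ is a primitive element. For $j\geq1$, the space $R=R_j^p$ contains the sections $\bar s^j\,v^h\,v'^{\,m-h}$, by (R2). It therefore spans a space of dimension $m$ over $\CC(\phi)$.

Let $R'=\{f\in R:\phi f\in R\}$. As $f$ runs through a basis of $R'$, the elements $\phi\otimes f-1\otimes\phi f$ of $\CC(\phi)\otimes R$ are independent, and they are relations in this span. Hence $m\leq\dim R-\dim R'$, and
$$\dim(\bar sR+\bar tR)=2\dim R-\dim R'\geq\dim R+m .$$
On the other hand, $\dim R_1^p\geq m$ and $\dim R_j^p\leq mj+me+1$. So the inclusion $\bar sR^p_{j-1}+\bar tR^p_{j-1}\subset R^p_j$ is strict for at most $me+1$ values of $j\geq2$. There are $me+3$ integers from $3$ to $J_0$, so it is an equality for two of them.
\QED

\begin{lemma}\label{step}
Assume $(H_{p,J})$, with $p\neq Jk+m$. Then $s,t$ extend to $(p+1)C$, and $\cA_j$ is $p$-extendable for $j\leq J$. Consequently, $R_j^{p+1}=R_j^p$ for $j\leq J$, and $(H_{p+1,J})$ holds.
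\end{lemma}
Proof : By (R5), $\cL^2$ and $\cL^2(C)$ are $(p-1)$-extendable. Let $g$ be a section of $\cL$ on $pC$. Lemma \ref{wr} with $f=\partial_vg$ gives
$$k(p-k)\,v\,\bar g\,o(g)=-k(k+1)\,v\,\bar g\,o(g).$$
Hence $(p+1)\,v\,\bar g\,o(g)=0$, and $\bar g\,o(g)=0$ by (R4). Taking $g=s$, $t$ and $s+t$, we obtain
$$\bar s\,o(s)=\bar t\,o(t)=\bar s\,o(t)+\bar t\,o(s)=0 .$$
Lemma \ref{wr} also gives $\bar t\,o(s)=\bar s\,o(t)$. So all four products vanish, and $o(s)=o(t)=0$.

For a section $f$ of $\cA_{J-1}$ on $pC$, lemma \ref{wr} now gives $\bar s\,o(f)=\bar t\,o(f)=0$. Thus $\cA_{J-1}$ is $p$-extendable.

Finally, let $f$ be a section of $\cA_J$ on $pC$. By $(H_{p,J})$, we can write $f=sf_1+tf_2+f_3$ with $\bar f_3=0$, and then $o(f)=o(f_3)$. The derivative $\partial_vf_3$ restricts to zero on $C$. By (R3), it is a section of $\cA_J$ on $(p-1)C$, so
$$0=o(\partial_vf_3)=(p-Jk-m)\,v\,o(f_3).$$
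Thus $o(f)=0$. The smaller values of $j$ follow from (R5).
\QED

\subsection{Convergence}

The use of the deformations of a submanifold to prove convergence goes back to Hirschowitz ([Hw]). We only need a linear version.

\begin{lemma}\label{conv}
Every formal section along $C$ of a holomorphic line bundle $\cA$ on $Z$ converges.
\end{lemma}
Proof : Let $F\subset M\times Z$ be the total space of the family, with projections $\varpi$ and $z$. Both are submersions. The tangent spaces to the fibers of $z$ project onto the hyperplanes $\ker\xi$, where $\xi=d_x\ep$. Twisting $\cA$ by a large multiple of a transverse arc, we may assume that $z^*\cA$ and $z^*\cA\otimes\Omega^1_{F/Z}$ have no $H^1$ on the curves. Their direct images are then vector bundles on $M$.

Differentiation along the fibers of $z$ defines a first order linear operator between these two bundles. Its symbol at a covector $\eta$ is $f\mapsto f\otimes\eta|_{\ker\xi}$. This is injective for every complex $\eta\neq0$, since $[\xi]$ is not constant on $C$. By the Nullstellensatz, the system is of finite type: all derivatives of a certain order of a solution are combinations of the lower ones, with holomorphic coefficients. Along the lines through $x$, a formal solution thus satisfies linear differential equations with uniformly bounded holomorphic coefficients. So it converges.

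The pull-back of a formal section of $\cA$ is such a formal solution. It converges, and so does the section, $z$ being a submersion.
\QED

\n {\bf Proof of proposition \ref{ext} :} Start from lemma \ref{start}, and apply lemma \ref{step} with $J=J_2$ until $p$ reaches $J_2k+m$. The property $(H_{p,J_1})$ is preserved at each step. From then on $p>J_1k+m$, and we continue indefinitely with $J=J_1$.

Thus $s$ and $t$ extend to formal sections. By (R5), $\cL(C)$ is $p$-extendable at every step. So the sections $-\partial_vs/k$ and $-\partial_vt/k$, taken at the initial value of $p$, also extend to formal sections. All of them converge by lemma \ref{conv}.
\QED

\section{Algebraization}

\subsection{The projective surface}

\n {\bf Proof of theorem \ref{local} :} We treat each component $X_x$ separately, and take the disjoint union of the resulting surfaces. By lemma \ref{approx}, proposition \ref{ext} applies to the surface $Z$ of section 4, at some point $x$ of any given open set.

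The sections $s,t,s_v,t_v$ of $\cL(C)$ define a holomorphic map $\Phi_1$ from a neighborhood of $C$ to a projective space. It is generically injective on $C$. It is an immersion at the generic point of $C$, because $s/s_v$ vanishes simply along $C$. As sections of $\cL(C)$, $s$ and $t$ vanish together exactly on $C$. Hence $\Phi_1^{-1}(\Phi_1(C))=C$, and $\Phi_1$ is finite at each point of $C$.

These sections are also meromorphic functions, with poles only along $C$. Let $\mathbb K$ be the field they generate. Filtering by the order along $C$, we get
$$h^0(Z,\cO(lC))\leq\sum_{h=0}^{l}h^0(C,N^h)=O(e\,l^2).$$
So $\mathbb K$ has transcendence degree at most two (this is the argument of Siegel and Andreotti, see [A]). The Zariski closure of the image of $\Phi_1$ is therefore a surface, and $\mathbb K$ is a finite extension of its function field. Let $\overline Z$ be the normalization of this surface in $\mathbb K$. Since $Z$ is normal, $\Phi_1$ lifts to a holomorphic map $\Phi:Z\to\overline Z$.

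Near each point of $C$, $\Phi$ is a finite branched covering of a normal germ. A general point of $\Phi(C)$ has exactly one inverse image in $Z$, and $\Phi$ is unramified there. So all these local coverings have degree one, and two points of $C$ cannot have the same image. Thus $\Phi$ is an open embedding near $C$.

Resolve the singularities of $\overline Z$, which are disjoint from $C$, and contract successively the $(-1)$-curves disjoint from $C$. We denote the resulting projective surface again by $Z$. The functions $s,t$ are rational on it. Consider the irreducible curves which meet $C$ and on which both vanish. Their union is an algebraic curve, equal to $\Gamma$ near $C$, which we again call $\Gamma$. The foliations attached to $X_x$ thus form an incidence web.

It remains to count the residual relations. The pencil generated by $s,t$ gives a linear equivalence
$$kC\sim\Gamma+E+\Gamma',$$
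where the divisor $E$ is disjoint from $C$, and $\Gamma'$ is the moving part. So $\Gamma'$ is nef, and $\Gamma'\cdot C=m$. The genus $g$ of $C$ is $O(a^2)$, and $\chi(\cO_Z)\geq1-g$ by (S1). We have $K\cdot C\geq-2e$, and $K\cdot\Gamma'\leq O(a^3)$ by (S3) and (S4). Moreover
$$(\Gamma+E)^2\geq k^2e-2km=\frac{e\,d^2}{a^2}-\frac{m^2}{e}.$$
Since $(\Gamma+E)\cdot C>0$, the group $H^2(K+\Gamma+E)$ vanishes. The Riemann--Roch theorem gives
$$h^0(K+\Gamma+E)\geq\frac{e\,d^2}{2a^2}-\frac{e\,d}{a}-O(a^3).$$
The forms without residue along $\Gamma$ are holomorphic near $C$. They form a space of dimension at most $\sum_{h\geq1}h^0(K_C\otimes N^{-h})=O(a^4)$. Summing over the components, we get at least $d^2/(2a)-d-O(a^5)$ independent residual relations.

On the other hand, (B) and lemma \ref{curves} give $r_h\geq ah-a^2/2$ for $h<d/a$, and $r_h=d$ for $h\geq k-1$. Hence
$$\rho(W)\leq \frac{d^2}{2a}+\frac{ad}{2}+O(a^3).$$
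The difference is at most $2ad$ when $c_0$ is large.
\QED

\subsection{The case of a smooth curve}

\n {\bf Proof of theorem \ref{smooth} :} $(i)$ Projective normality gives $T_xM=H^0(C,N)$, so the family is complete. It also shows, by induction on the order of the pole, that every section of $\cO(lC)/\cO$ is the polar part of $P(\log\ep)$ for some operator $P$.

Let $(f_i)$ be an abelian relation, $f_i$ being regarded as a function on $\Gamma_i$. Set $D=\Gamma\cap C$. By Cauchy's formula,
$$\sum_i\hbox{Res}_{\gamma_i(x)}\bigl(P(\log\ep)\,df_i\bigr)=-P\Bigl(\sum_if_i(u_i)\Bigr)=0 .$$
So the linear form $\phi\mapsto\sum_i\hbox{Res}_{\gamma_i(x)}(\phi\,df_i)$ on $H^0(\cO_\Gamma(lD)/\cO_\Gamma)$ kills the image of $H^0(Z,\cO(lC))$.

Perform the contraction (S2). For large $l$, the space $H^0(Z,\cO(lC))$ then maps onto $H^0(\Gamma,\cO(lD))$. Our linear form therefore factors through $H^1(\Gamma,\cO)$, compatibly for all large $l$. By Serre duality, it is given by a section of the dualizing sheaf, whose germs along $D$ are the $df_i$.

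$(ii)$ Let $\beta_v\in H^1(Z,\cO)$ be the derivative along $v$ of the map $x\mapsto\cO(C_x)\in\hbox{Pic}(Z)$. By (S1), we may regard it as a class on $C$. If $\ep_\alpha=g_{\alpha\alpha'}\ep_{\alpha'}$ are local equations, it is represented by $\partial_v\log g_{\alpha\alpha'}$. Differentiating this relation twice and restricting to $C$, we find
$$\partial_v^2\ep_\alpha-g_{\alpha\alpha'}\,\partial_v^2\ep_{\alpha'}=2\,(\partial_v\log g_{\alpha\alpha'})\,\partial_v\ep_\alpha .$$
Thus $v\,\beta_v=0$ in $H^1(C,N)$.

If $a=2$, then $H^1(C,\cO)=0$. If $a\geq5$, this space is dual to the space of forms of degree $a-3$. For a form $G$ of degree $a-5$, the expression $\langle\beta_v,\,v'v''G\rangle$ is skew-symmetric in $(v,v')$ and symmetric in $(v',v'')$. So it vanishes.

In both cases $\beta=0$, and the $C_x$ are linearly equivalent. Since $\dim|C|\leq h^0(N)=3$, they fill an open subset of $|C|$. Then $W$ is the web dual to the image of $\Gamma$ by the map $Z\to\PP_3$ defined by $|C|$.
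\QED

\subsection{Irreducible webs}

\n {\bf Proof of theorem \ref{global} :} Let $k_1$ be the largest integer with $r_{k_1}<d$, and set $h=\lceil k_1/(n-1)\rceil$. Since $\rho(W)\leq k_1d$, we have $h\geq c\,d^{10/11}$. In particular $h^2>2d$ if $c\geq2$.

Let $B_x$ be the base locus of $I_h$ at a generic point $x$. It imposes only $r_h\leq d$ conditions on forms of degree $h$, whereas a surface imposes more than $h^2/2$. So $\dim B_x\leq1$. By lemma \ref{curves}$(ii)$, the one-dimensional part of $B_x$ has degree at most $2d/h$.

We claim that some conormal is not isolated in $B_x$. Let $\mathfrak b$ be the base ideal of $I_h$, and ${\cal J}$ the multiplier ideal of $\mathfrak b^{\,n-1}$ on $\PP_{n-1}$. The zero set of ${\cal J}$ lies in $B_x$ and contains all the conormals. Nadel's theorem ([L], section 9.4) gives $H^1({\cal J}(l))=0$ whenever $l+n>(n-1)h$, hence for $l=k_1$. If all the conormals were isolated in $B_x$, they would impose independent conditions in degree $k_1$. This proves the claim.

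Remove from $M$ a proper analytic subset, which leaves $W_0$ connected. The non-isolated points of the $B_x$ then form an analytic subset of $\PP(T^*M)$. It meets $W_0$ above every generic point, so it contains $W_0$. Take an irreducible component of it containing $W_0$. Its generic fiber $Y_x$ is a reduced curve, of degree
$$a\leq 2d/h\leq(2/c)\,d^{1/11}.$$

The monodromy permutes the components of $Y_x$ transitively, and preserves the set of conormals. So all the components have the same degree and contain the same number of conormals. This number is at least $d/a>2$, so they are not lines. By lemma \ref{curves}$(iii)$, some conormal is a good point of $Y_x$. By irreducibility, all of them are good for generic $x$.

Thus $W$ is carried by a curve of degree $a$. If $c$ is large enough, then $d\geq c_0a^{11}$ and $2ad\leq d^{1+1/11}$. Theorem \ref{local} applies.
\QED

In dimension three, it is enough that the web fail to be ordinary at a low order.

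\begin{corollary}
There is an absolute constant $c_2$ with the following property. Let $W$ be an irreducible AMP $d$-web in strong general position in dimension $3$. If $r_h<(h+1)(h+2)/2$ for some $h$ with $d\geq c_2h^{11}$, then $W$ is an incidence web near every point of a dense open set.
\end{corollary}
Proof : The conormals lie on a curve of degree $h$, so $r_j\leq jh+1$ for all $j$. Hence $\rho(W)\geq d^2/(8h)$, and theorem \ref{global} applies.
\QED

\section{Examples}

\subsection{A criterion}

Let $Z$ be a connected smooth projective surface, and $(C_x)$ a family of smooth connected curves with $T_xM=H^0(C_x,N)$. Assume that $N$ embeds $C_x$ as a projectively normal curve of degree $a$. Let $\Gamma$ be a smooth curve transverse to $C_x$, and $W$ the incidence web. Its conormals are the $d$ points of $D=\Gamma\cap C_x$ in this embedding.

\begin{lemma}\label{crit}
$(i)$ Assume that $H^1(Z,\cO(hC_x))=H^1(Z,\cO(hC_x-\Gamma))=0$ for generic $x$ and all $h\geq1$. Then $W$ is AMP, of rank $h^0(K+\Gamma)-h^0(K)$.

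$(ii)$ If $d>3a$ and the $C_x$ are not all linearly equivalent, $W$ is not linearizable.
\end{lemma}
Proof : $(i)$ By projective normality,
$$d-r_h=h^1(N^h(-D))-h^1(N^h).$$
Filter $H^0(K+\Gamma)$ by the order of vanishing along $C=C_x$. By duality, $H^1(K+\Gamma-hC)=0$ for $h\geq1$, so the graded pieces are the spaces $H^0(K_C\otimes N^{-h}(D))$. Thus $h^0(K+\Gamma)=\sum_{h\geq1}h^1(N^h(-D))$. In the same way, $h^0(K)=\sum_{h\geq1}h^1(N^h)$. The residual relations given by $H^0(K+\Gamma)/H^0(K)$ therefore fill a space of dimension $\rho(W)$.

$(ii)$ Assume that the leaves are hyperplanes in some coordinates. Consider the hypersurfaces $\{x:z\in C_x\}$. Their second fundamental forms at $x$ define a holomorphic section of $N\otimes S^2(\ker\xi)^*$ on $C_x$, which vanishes on $D$. Now $(\ker\xi)^*=N\otimes\bigwedge^{n-2}\ker\xi$ embeds in a sum of copies of $N$. So our bundle embeds in a sum of copies of $N^3$, and the section is zero because $d>3a$.

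All these hypersurfaces are thus hyperplanes. They define a holomorphic map from a neighborhood of a fixed curve $C_{x_0}$ to the dual projective space, and the nearby $C_x$ are inverse images of hyperplanes. Hence $\cO(C_x)|_{C_{x_0}}$ does not depend on $x$. By (S1), the $C_x$ are linearly equivalent.
\QED

\n {\bf Proof of theorem \ref{examples} :} The two families are described in the next two subsections.

\subsection{Abelian surfaces, $n\geq3$}

Let $Z$ be a general abelian surface with a polarization $C$ of type $(1,n-1)$. The effective divisors algebraically equivalent to $C$ form a $\PP_{n-2}$-bundle over the dual surface, hence a variety $M$ of dimension $n$. A general member is a smooth curve of genus $n$, with $N=K_C$ and $a=2n-2$. It is not hyperelliptic, because hyperelliptic curves in an abelian variety are rigid up to translation ([Pl]). By Noether's theorem, its canonical image is projectively normal.

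Take $\Gamma$ general in $|\nu C|$, with $\nu\geq4$. The bundle $\cO(hC_x)$ is ample. The bundle $\cO(hC_x-\Gamma)$ is ample or anti-ample for $h\neq\nu$. For $h=\nu$ and generic $x$, it is a non-trivial element of $\hbox{Pic}^0(Z)$. In all these cases $H^1$ vanishes. By lemma \ref{crit}, the web is AMP and not linearizable. It has $d=2\nu(n-1)$ foliations, and rank $\nu^2(n-1)-1$.

The system $|\nu C|$ cuts on $C_x$ a complete linear system, on which any $n$ points impose independent conditions. The linearly dependent $n$-tuples of points of $C_x$ form a proper subvariety of the space of all $n$-tuples. A general divisor of the system therefore contains none of them, and the web is in strong general position.

For $n=3$, this is the exception $a=4$ of theorem \ref{smooth}.

\subsection{An elliptic ruled surface, $n=3$}

Let $Z$ be the symmetric square of an elliptic curve. It is a ruled surface, with a section $C_0$ such that $C_0^2=1$. Denote a fiber by $f$. The class $-K\equiv2C_0-f$ is nef, and $C\equiv C_0+f$ is ample. The sections in the class $C$ are elliptic curves with $\deg N=3$. They form a smooth family of dimension $3$, while $\dim|C|=2$.

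Take $\Gamma$ general in $|\nu C|$, with $\nu\geq4$. A line bundle numerically equivalent to $jC$, with $j\neq0$, has no $H^1$, by Kodaira's theorem. Neither has a non-trivial element of $\hbox{Pic}^0(Z)$. By lemma \ref{crit}, the web is AMP and not linearizable, with $d=3\nu$ and rank
$$\chi(K+\Gamma)=\frac{3\nu(\nu-1)}{2}=\frac{d(d-3)}{6}.$$
It is in strong general position for the same reason as above. This is the exception $a=3$.
\QED

\n {\bf References}

\n [A] A. Andreotti, Th\'eor\`emes de d\'ependance alg\'ebrique sur les espaces complexes pseudo-concaves, Bull. Soc. Math. France 91, 1963, 1-38.
\n [BB] W. Blaschke and G. Bol, Geometrie der Gewebe, Springer, 1938.
\n [CG] S.S. Chern and P.A. Griffiths, Abel's theorem and webs, Jahresber. Deutsch. Math.-Verein. 80, 1978, 13-110, and 83, 1981, 78-83.
\n [CL] V. Cavalier and D. Lehmann, Ordinary holomorphic webs of codimension one, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11, 2012, 197-214.
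\n [FL] M. Falla Luza and F. Loray, Neighborhoods of rational curves without functions, arXiv:2003.14212.
\n [GHL] L. Gruson, Y. Hantout and D. Lehmann, Courbes alg\'ebriques ordinaires et tissus associ\'es, C. R. Math. 350, 2012, 513-518.
\n [He] A. H\'enaut, Syst\`emes diff\'erentiels, nombre de Castelnuovo et rang des tissus de $\CC^n$, Publ. RIMS 31, 1995, 703-720.
\n [Hi] N.J. Hitchin, Complex manifolds and Einstein's equations, Lecture Notes in Math. 970, Springer, 1982, 73-99.
\n [Hw] A. Hirschowitz, On the convergence of formal equivalence between embeddings, Ann. of Math. 113, 1981, 501-514.
\n [L] R. Lazarsfeld, Positivity in algebraic geometry I, II, Springer, 2004.
\n [Lv] S. Lvovski, On algebraic and non-algebraic neighborhoods of rational curves, arXiv:2301.10447.
\n [Pi] L. Pirio, On webs, polylogarithms and cluster algebras, arXiv:2105.01543.
\n [Pl] G.P. Pirola, Curves on generic Kummer varieties, Duke Math. J. 59, 1989, 701-708.
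\n [PT] L. Pirio and J.M. Tr\'epreau, Sur l'alg\'ebrisation des tissus de rang maximal, arXiv:1302.3142.
\n [T] J.M. Tr\'epreau, Alg\'ebrisation des tissus de codimension 1, la g\'en\'eralisation d'un th\'eor\`eme de Bol, in Inspired by S.S. Chern, Nankai Tracts in Math. 11, World Scientific, 2006.

\end{document}
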